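\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ulim}{\operatorname{lim}_u}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Hstar}{\HH^*}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\begin{document}

\title{Combs and the span of the continua $\II_u$ and $\Hstar$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in $\ZFC$, that $\II_u$ and $\Hstar$ have nonzero
surjective symmetric span; in particular they are not chainable.
Hart and van der Steeg obtained this conclusion about the span under $\CH$
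and asked whether that assumption can be dropped.

We also shorten the proof of the retraction theorem on which their argument
was based.
\end{abstract}

\maketitle

\section{Introduction}

Lelek~\cite{Le} defined the span of a continuum and showed that it vanishes
for chainable continua.
The converse remained open for decades, until Hoehn~\cite{Ho} refuted it.
In the meantime Hart and van der Steeg~\cite{HS} had examined the
\v{C}ech-Stone remainder $\Hstar$ of the half line, and its standard
subcontinua~$\II_u$, as possible non-metric counterexamples.
They proved that these continua are non-chainable and have nonzero span, and
that under the Continuum Hypothesis ($\CH$) even their surjective symmetric
span is nonzero.
The last result rests on the layer structure of~$\II_u$, on a retraction
built by transfinite recursion, and on a fixed-point free self-map derived
from that retraction.
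We know of no other proof in the literature.
They asked whether $\CH$ is needed \cite[Question~7.3]{HS}.

We obtain all of these statements about span and chainability at once, and in
$\ZFC$, by writing down a suitable subcontinuum of~$\II_u^2$: a limit of plane
combs, together with its mirror image.
The proof occupies Sections \ref{sec:prelim}--\ref{sec:H} and uses only
elementary topology.
Section~\ref{sec:retr} plays no part in it; there we give a short proof of
the retraction theorem for its own sake.

\section{Preliminaries}\label{sec:prelim}

\subsection{Kinds of span}

A continuum is a nonempty compact connected Hausdorff space.
For $Z\subseteq X^2$ we write $Z^{-1}=\{(y,x):(x,y)\in Z\}$, and $\pi_1$ and
$\pi_2$ denote the projections of~$X^2$.

Let $X$ be a continuum and let $Z$ be a subcontinuum of~$X^2$ that misses the
diagonal.
Then $Z$ witnesses that $X$ has nonzero
\emph{semi-span} if $\pi_2[Z]\subseteq\pi_1[Z]$, nonzero
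\emph{span} if $\pi_2[Z]=\pi_1[Z]$, and nonzero
\emph{symmetric span} if $Z=Z^{-1}$; the last notion is due to
Davis~\cite{Da}.
Each of the three has a \emph{surjective} version, in which one also demands
$\pi_1[Z]=X$.
A witness for the surjective symmetric span is thus a witness for all six
kinds.

\subsection{Chainability}

A continuum is \emph{chainable} if each open cover is refined by a finite
open cover $V_1,\dots,V_N$ in which $V_i$ meets $V_j$ exactly when
$|i-j|\le1$.
The next lemma is a form of Lelek's theorem, with the usual proof; compare
\cite[Theorem~2.1]{HS}.

\begin{lemma}\label{lem:chain}
A continuum with nonzero symmetric span is not chainable.
\end{lemma}

\begin{proof}
Let $Z$ be a witness.
If $X$ is chainable then it has a chain cover $V_1,\dots,V_N$ such that no
$V_i^2$ meets~$Z$.
Put $O=\bigcup_{i<j}V_i\times V_j$, so that $Z\subseteq O\cup O^{-1}$.
If $(x,y)\in O\cap O^{-1}$ then $x\in V_i\cap V_k$ and $y\in V_j\cap V_l$ with
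$i<j$ and $l<k$.
Hence $j\le l+1\le k\le i+1\le j$, so $(x,y)\in V_j^2$ and $(x,y)\notin Z$.
Thus $Z$ is partitioned into the relatively open sets $Z\cap O$ and
$Z\cap O^{-1}$.
They are mirror images, so both are nonempty, a contradiction.
\end{proof}

\subsection{Limits of sets}

Throughout, $u$ is an arbitrary free ultrafilter on~$\omega$, and `for almost
all~$n$' means for all $n$ in some member of~$u$.
For nonempty subsets $K_n$ of a compact Hausdorff space~$Y$, given for almost
all~$n$, put
$$
\ulim K_n=\bigcap_{U\in u}\cl\bigcup_{n\in U}K_n .
$$
For singletons this is the ordinary $u$-limit of a sequence of points.
We need the following standard facts.

\begin{lemma}\label{lem:lim}
The operation $\ulim$ commutes with finite unions and with continuous maps
between compact Hausdorff spaces.
If the sets $K_n$ are connected then $\ulim K_n$ is a continuum.
\end{lemma}

\begin{proof}
Finite unions and such maps commute with closures and with downward directed
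intersections of closed sets; this gives the first statement.

The set $K=\ulim K_n$ is compact and nonempty.
Suppose $K\subseteq O\cup P$, with $O$ and $P$ open in~$Y$ and disjoint.
By compactness $K_n\subseteq O\cup P$ for almost all~$n$.
Since the $K_n$ are connected and $u$ is an ultrafilter, almost all of them
lie in the same one of these sets, say~$O$.
Then $K\subseteq\cl O$, so $K$ misses~$P$.
As $Y$ is normal, $K$ is connected.
\end{proof}

\subsection{The two continua}

Let $\HH=[0,\infty)$.
Its remainder $\Hstar=\beta\HH\setminus\HH$ is a continuum, being the
decreasing intersection of the continua $\cl_{\beta\HH}[k,\infty)$.

The continuum $\II_u$ is the fibre over~$u$ of the natural map from
$\beta(\omega\times[0,1])$ to~$\beta\omega$; see~\cite{Ha}.
Nothing changes if we discard two copies of $[0,1]$ and stretch the others.
So from now on $n$ ranges over the integers $n\ge2$, and
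$$
\II_n=\{n\}\times[0,n],\qquad \MM=\bigcup_n\II_n,\qquad
\II_u=\ulim\II_n\subseteq\beta\MM .
$$
We shall use the following points of~$\II_u$:
$$
a_m=\ulim(n,m)\quad(m\in\omega),\qquad 0_u=a_0,\qquad 1_u=\ulim(n,n).
$$

\section{The span of $\II_u$}\label{sec:I}

\begin{theorem}\label{thm:I}
The surjective symmetric span of\/ $\II_u$ is nonzero, and there is a witness
that contains $(0_u,1_u)$.
\end{theorem}

\begin{proof}
Consider the comb
$$
C=\bigl(\{0\}\times[1,\infty)\bigr)\cup
  \bigl\{(s,s+k):s\ge0,\ k=1,3,5,\dots\bigr\}.
$$
It has a vertical spine and teeth parallel to the diagonal.
Let $C_n$ be the copy of $C\cap[0,n]^2$ in~$\II_n^2$.
It is connected, because each tooth is attached to the spine.
By Lemma~\ref{lem:lim} the set $K=\ulim C_n$, formed in $(\beta\MM)^2$, is a
continuum, and clearly $(0_u,1_u)\in K$.
Our witness is
$$
Z=K\cup K^{-1}=\ulim(C_n\cup C_n^{-1}).
$$
It is compact and symmetric.
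The two projections of the first tooth of $C\cap[0,n]^2$ are $[0,n-1]$ and
$[1,n]$, so $\pi_1[C_n\cup C_n^{-1}]=\II_n$.
Hence $\pi_1[Z]=\pi_2[Z]=\II_u$, again by Lemma~\ref{lem:lim}.
Two things remain to be checked.

\begin{claim}\label{cl:diag}
$K$, and hence $Z$, misses the diagonal.
\end{claim}

Define a bounded continuous complex-valued function on~$\MM$ by
$$
\phi(n,t)=\min\{t,1\}\,e^{\pi it}.
$$
If $(x,y)\in C_n$ then $|\phi(y)|=1$ and $\phi(x)$ is a nonpositive real
multiple of $\phi(y)$: on the spine $\phi(x)=0$, and on a tooth the exponential
factors have opposite signs.
So $|\phi(x)-\phi(y)|\ge1$ on every~$C_n$, and by continuity
$|\beta\phi(x)-\beta\phi(y)|\ge1$ on~$K$.

\begin{claim}\label{cl:meet}
$K$ meets $K^{-1}$, and hence $Z$ is connected.
\end{claim}

If $j-i$ is odd and positive then $(i,j)\in C$, and so $(a_i,a_j)\in K$.
Let $p$ be a cluster point of the sequence $a_0,a_2,a_4,\dots$ and let $q$ be a
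cluster point of $a_1,a_3,a_5,\dots$.
Given neighbourhoods $O$ of~$p$ and $P$ of~$q$, choose $i<j<k$, with $i$
and~$k$ even and $j$ odd, such that $a_i,a_k\in O$ and $a_j\in P$.
Then
$$
(a_i,a_j)\in K\cap(O\times P)\quad\text{and}\quad
(a_j,a_k)\in K\cap(P\times O).
$$
As $K$ is closed, it contains both $(p,q)$ and $(q,p)$.
\end{proof}

\section{The span of $\Hstar$}\label{sec:H}

We pass from $\II_u$ to $\Hstar$ as Hart and van der Steeg did, by using~$Z$
to join the graph of the shift to its mirror image.

\begin{theorem}\label{thm:H}
The surjective symmetric span of\/ $\Hstar$ is nonzero.
\end{theorem}

\begin{proof}
Let $f(t)=t+1$ on~$\HH$.
Then $\beta f$ maps $\Hstar$ into itself; let $G\subseteq(\Hstar)^2$ be the
graph of this restriction.
It is a continuum with $\pi_1[G]=\Hstar$.
It misses the diagonal, because the extension of $t\mapsto e^{\pi it}$
to~$\beta\HH$ has modulus~$1$ and changes sign under~$\beta f$.

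The map $(n,t)\mapsto 2n+t/n$ is a closed embedding of $\MM$ in~$\HH$, so by
Tietze's theorem it extends to an embedding of $\beta\MM$ in~$\beta\HH$.
This identifies $\II_u$ with $\ulim[2n,2n+1]\subseteq\Hstar$, and then
$\beta f(0_u)=1_u$.
The continuum $Z$ of Theorem~\ref{thm:I} therefore meets $G$ in $(0_u,1_u)$
and $G^{-1}$ in $(1_u,0_u)$.
So $G\cup Z\cup G^{-1}$ is a symmetric continuum that misses the diagonal and
projects onto~$\Hstar$.
\end{proof}

With Lemma~\ref{lem:chain} we now have the main result of~\cite{HS}, without
its set-theoretic hypothesis.

\begin{corollary}
The continua $\Hstar$ and $\II_u$, for every free ultrafilter $u$
on~$\omega$, are non-chainable, and all six of their spans are nonzero.\qed
\end{corollary}

\section{The retraction}\label{sec:retr}

The proofs above are complete and need no retraction.
Since the retraction of~\cite{HS} also yields information about fixed points,
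we show how it can be constructed more quickly.
Put
\begin{gather*}
[a_m,a_{m+1}]=\ulim\bigl(\{n\}\times[m,m+1]\bigr),\qquad
[a_k,1_u]=\ulim\bigl(\{n\}\times[k,n]\bigr),\\
T_k=\cl\bigcup_{m\ge k}[a_m,a_{m+1}],\qquad
L=\bigcap_kT_k,\qquad [L,1_u]=\bigcap_k[a_k,1_u].
\end{gather*}
We take these formulas as definitions.
In the language of~\cite{Ha}, the set $L$ is the layer at the supremum of
the~$a_m$, and $T_0=[0_u,L]$.
If the stretching of the $n$th copy of $[0,1]$ sends $1-2^{-m}$ to~$m$ for
$m<n$, then $L$ is the very layer used in~\cite{HS}.

\begin{theorem}[$\CH$; {\cite[Theorem~5.1]{HS}}]\label{thm:retr}
There is a retraction $r:\II_u\to T_0$ that maps $[L,1_u]$ into~$L$.
In particular $L$ is a retract of $[L,1_u]$.
\end{theorem}

We record the consequence first.

\begin{corollary}[$\CH$; {\cite[Theorem~5.2]{HS}}]\label{cor:fpp}
Some continuous self-map of\/ $\II_u$ has no fixed point.
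\end{corollary}

\begin{proof}
Let $h(n,t)=(n,\min\{t+1,n\})$.
The map $\beta h$ sends each $[a_m,a_{m+1}]$ into the next one, and so sends
$T_0$ into itself.
It changes the sign of the extension of $(n,t)\mapsto e^{\pi it}$ on each of
these intervals, and hence on~$T_0$.
So $\beta h$ has no fixed point in~$T_0$, and $\beta h\circ r$ is as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:retr}}

We use \L o\'s's theorem \cite[Theorem~4.1.9]{CK}: a first-order formula holds
in an ultrapower if and only if it holds of representatives for almost
all~$n$.
Under $\CH$ one can choose representatives that make this uniform along
sequences.
The argument is the usual one for countable saturation
\cite[Theorem~6.1.1]{CK}, combined with a reduction to finitely many truth
patterns as in the Feferman--Vaught theorem~\cite{FV}.

\begin{lemma}[$\CH$]\label{lem:los}
Let $S$ be a structure of size at most~$\mathfrak c$ for a countable language,
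and let $S_u$ be its ultrapower.
One can assign to each sequence $x=\langle x_m\rangle_{m\in\omega}$ in~$S_u$ an
array $\langle x_{m,n}\rangle_{m,n}$ in~$S$ such that
\begin{itemize}
\item[(i)] $\langle x_{m,n}\rangle_n$ represents $x_m$, for every~$m$; and
\item[(ii)] for every formula $\theta$ and every finite tuple $\bar x$ of
sequences, almost all~$n$ satisfy
$$
S\models\theta(\bar x_{m,n})\iff S_u\models\theta(\bar x_m)
\qquad\text{for all $m$ simultaneously.}
$$
\end{itemize}
\end{lemma}

\begin{proof}
There are at most $\aleph_1$ sequences, so by recursion it suffices to extend
such an assignment from a countable set~$D$ of sequences to one more
sequence~$y$.
(For empty~$D$, condition (ii) is \L o\'s's theorem for sentences.)

List as $\theta_0,\theta_1,\dots$ the formulas $\theta(v,\bar x)$ with one
free variable~$v$ and with parameters $\bar x$ from~$D$.
Call $s\in S$ \emph{$k$-good at $(m,n)$} if
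$$
S\models\theta_i(s,\bar x_{m,n})\iff S_u\models\theta_i(y_m,\bar x_m)
\qquad\text{for all } i<k .
$$
Fix representatives $\langle z_{m,n}\rangle_n$ of the~$y_m$.
For each~$k$, almost all $n$ have the following two properties.
First, for every~$m$ some element is $k$-good at $(m,n)$: apply (ii) to the
$2^k$ formulas $\exists v\bigwedge_{i<k}\pm\theta_i$.
Second, $z_{m,n}$ is $k$-good at $(m,n)$ for all $m<k$, by (i) and \L o\'s's
theorem.
Choose sets $U_k\in u$ on which both properties hold, decreasing and with empty
intersection, where $U_0$ contains every~$n$.

For $n\in U_k\setminus U_{k+1}$ let $y_{m,n}$ be $k$-good at $(m,n)$, taking
$y_{m,n}=z_{m,n}$ if $m<k$.
Then $y_{m,n}=z_{m,n}$ for $n\in U_{m+1}$, which gives~(i), and the
equivalence in~(ii) holds for $\theta_i$ whenever $n\in U_{i+1}$.
\end{proof}

Apply the lemma to the ring $S=C([0,1])$ of real-valued continuous functions,
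with unary predicates for $\|s\|\le c$, $s(0)<c$ and $s(1)<c$, where $c$ runs
through the rationals.
For real-valued $g\in C(\beta\MM)$ let $g_m\in S_u$ be the class of the
functions $t\mapsto g(n,m+t)$, $n>m$, and let $\langle g_{m,n}\rangle$ be the
array assigned to $\langle g_m\rangle$.
We glue the functions $g_{m,n}$ into a continuous function~$\hat g$ on~$\MM$:
$$
\hat g(n,m+t)=g_{m,n}(t)+t\,\delta_{m,n}\qquad(m<n,\ 0\le t\le1),
$$
where $\delta_{m,n}=g_{m+1,n}(0)-g_{m,n}(1)$.

The corrections are negligible.
Indeed, let $B\ge\|g\|$ be rational.
By (ii), for almost all $n$ we have $\|g_{m,n}\|\le B$ for all~$m$.
Also, $g_m(1)<c$ is equivalent to $g_{m+1}(0)<c$ in~$S_u$.
So by (ii), given~$c$, for almost all~$n$ we have
$$
g_{m,n}(1)<c\iff g_{m+1,n}(0)<c\qquad\text{for all }m .
$$
Letting $c$ run through arbitrarily fine finite grids in $[-B,B]$ we get
$\ulim\sup_m|\delta_{m,n}|=0$.

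In particular $\hat g$ is bounded on $\bigcup_{n\in U}\II_n$ for some $U\in u$.
Its \v{C}ech-Stone extension from that set restricts to a function
$\Phi(g)\in C(\II_u)$, which does not depend on~$U$.
The map $g\mapsto g_m$ preserves sums, products and~$1$ for every~$m$.
By (ii), any one such identity holds between the arrays for almost all~$n$ and
all~$m$.
Since the corrections are negligible, $\Phi$ is a unital ring homomorphism.
Such a homomorphism between the rings of continuous functions on two compact
Hausdorff spaces is induced by a continuous map \cite[Theorem~10.6]{GJ}, so
$\Phi(g)=g\circ r$ for a continuous $r:\II_u\to\beta\MM$.

For fixed~$m$, condition (i) gives $\hat g=g$ on $\{n\}\times[m,m+1]$ for
almost all~$n$.
Hence $g\circ r=g$ on $[a_m,a_{m+1}]$ for every~$g$.
So $r$ is the identity on each of these intervals, and therefore on~$T_0$.

Finally, let $g$ vanish on~$T_k$, and let $c>0$ be rational.
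For $m\ge k$ we have $\|g_m\|\le c$ in~$S_u$; otherwise $|g|\ge c$ at some
point of $[a_m,a_{m+1}]$.
By (ii), for almost all $n$ we have $\|g_{m,n}\|\le c$ for all $m\ge k$.
As $c$ was arbitrary, $g\circ r$ vanishes on $[a_k,1_u]$.
By Urysohn's lemma $r$ maps $[a_k,1_u]$ into~$T_k$.
Taking $k=0$ we see that $r$ maps $\II_u$ into~$T_0$, and intersecting over~$k$
we see that it maps $[L,1_u]$ into~$L$.\qed

\section{Remarks}

In the square of an arc no continuum can pass from one side of the diagonal to
the other without meeting it.
In~\cite{HS} the passage is made in $\II_u^2$ along the graph of a fixed-point
free map, and $\CH$ is used to define that map on all of~$\II_u$.
But a witness to nonzero span need not be built from such a graph.
Our combs cross over at the point $(p,q)$ of~$L^2$, and one function keeps them
away from the diagonal.

Claim~\ref{cl:meet} is a version of the familiar fact that the closures of
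$\{(i,j):i<j\}$ and $\{(i,j):i>j\}$ meet in $\beta\omega\times\beta\omega$.
The exponential in Claim~\ref{cl:diag} does the work of the periodic four-set
covers of~\cite{HS}.
The shift maps in Theorem~\ref{thm:H} and Corollary~\ref{cor:fpp} come from
that paper, as does the plan of building the dual of the retraction in
$\omega_1$ steps.

Non-chainability alone has been treated more generally by Banakh, Bankston,
Raines and Ruitenburg~\cite{BBRR}.
Using ultracopowers, they showed that every lattice base of a nondegenerate
continuum is elementarily equivalent to a lattice base of a non-chainable one.
The reflection of span and chainability to metric quotients, which was one of
the motives for~\cite{HS}, was carried out in~\cite{BHHS}.

\section{Questions}

Our witness for $\II_u$ does not provide a self-map, so it leaves
\cite[Question~7.4]{HS} untouched.

\begin{question}
Can Corollary~\ref{cor:fpp} be proved in $\ZFC$, at least for a suitably
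chosen~$u$?
\end{question}

A positive answer would follow if Lemma~\ref{lem:los} held in $\ZFC$ for
some~$u$ and the structure $S$ used above, since that lemma is our only use
of~$\CH$.

\end{document}
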